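# A short proof that the map from mapping class groups to automorphisms of free groups is an infinite loop map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wahl proved that the action of mapping class groups on fundamental groups induces an infinite loop map $\mathbb Z\times B\Gamma_\infty^+\to\mathbb Z\times B\mathrm{Aut}_\infty^+$. We give a short proof that uses no information about the homology of automorphism groups of free groups. It rests on the fact that a pair of pants is homotopy equivalent to a wedge of any two of its boundary circles.

## 1. Introduction

Let $\Gamma_{g,k}$ be the mapping class group of an oriented surface of genus $g$ with $k$ boundary circles, and put

$$\mathcal M=\coprod_{g\ge0}B\Gamma_{g,1},\qquad \mathcal F=\coprod_{n\ge0}B\mathrm{Aut}(F_n).$$

These are monoids under the pair of pants product and the wedge of graphs, respectively. The action on fundamental groups is a monoid map $f\colon\mathcal M\to\mathcal F$. On group completions it gives

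$$f^{\rm gp}\colon\ \mathbb Z\times B\Gamma_\infty^+\longrightarrow\mathbb Z\times B\mathrm{Aut}_\infty^+ .$$

The target is an infinite loop space because the wedge is symmetric monoidal. Tillmann [T97] made the source an infinite loop space by identifying it with $\Omega B\mathcal S$, where $\mathcal S$ is a category of surfaces that is symmetric monoidal under disjoint union. We use these two structures throughout.

**Theorem** (Wahl [W05, Theorem 1.1]). *There are an infinite loop space $Y$ and infinite loop maps*

$$\mathbb Z\times B\Gamma_\infty^+\xrightarrow{\ \alpha\ }Y\xleftarrow{\ \beta\ }\mathbb Z\times B\mathrm{Aut}_\infty^+$$

*such that $\beta$ is an equivalence and $\alpha\simeq\beta\circ f^{\rm gp}$ as loop maps.*

Thus $Y$ is an infinite loop structure on $\mathbb Z\times B\mathrm{Aut}_\infty^+$, equivalent to the one given by the wedge, for which $f^{\rm gp}$ is an infinite loop map.

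### Previous proofs

Wahl enlarges $\mathcal S$ to a category $\mathcal T$ of surfaces and graphs. Her proof then has two substantial steps.

1. She shows that $\Omega B\mathcal T\simeq\mathbb Z\times B\mathrm{Aut}_\infty^+$. This needs the homological stability theorem of Hatcher and Wahl [HW] for automorphisms of free groups with boundaries, which is proved in a separate long paper using 3-manifolds.
2. She shows that the resulting infinite loop structure agrees with the one given by the wedge. This adapts the rectification of homotopy coherent maps of spectra in [W04].

The only other route I know combines three deep results. Tillmann [T99] showed that the composite of $f^{\rm gp}$ with the map to Waldhausen's $A(*)$ is an infinite loop map. Waldhausen [Wa] split $QS^0$ off $A(*)$. Galatius [G] proved that $QS^0\to\mathbb Z\times B\mathrm{Aut}_\infty^+$ is an equivalence. So $\mathbb Z\times B\mathrm{Aut}_\infty^+$ is an infinite loop retract of $A(*)$, and the theorem follows.

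### What is new

The theorem is Wahl's; the contribution here is the proof. It removes both steps above, and it uses neither Galatius's theorem nor $A$-theory. Apart from general homotopy theory, it quotes only the group completion theorem and Tillmann's identification of $\Omega B\mathcal S$. Both are already needed to state the theorem.

The idea is to consider free groups $F$ with an *arbitrary* marked element $w$. Gluing a pair of pants multiplies the marked elements. Multiplying by a new free generator $a$ erases the marking, since there is a natural isomorphism

$$(F*\langle a\rangle,\ wa)\ \cong\ (F*\langle a\rangle,\ a).$$

So the marking disappears on group completion, and this replaces step 1. We also keep the basepoint separate from the marked loop. Wedging then commutes with gluing surfaces, which makes step 2 unnecessary.

The idea of gluing graphs to surfaces is Wahl's, and multiplication by our lasso $\tau$ plays a role like that of her graph-like morphism. Proposition 4 is a variant of Tillmann's theorem that algebras over the surface operad group complete to infinite loop spaces ([T00], see also [BBPTY]). We prove it directly.

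## 2. Background

We work in the $\infty$-category of spaces [L], so colimits, fibres and pullbacks are homotopy invariant. A groupoid is identified with its classifying space. "Monoid" means $E_1$-monoid; a monoidal groupoid is an example. We write $M^{\rm gp}=\Omega BM$. This construction takes $E_\infty$-monoids and their maps to infinite loop spaces and infinite loop maps [S]. Homology has integer coefficients.

**Group completion theorem** [MS]. *If $M$ is a homotopy commutative monoid, the natural map $H_*(M)[\pi_0M^{-1}]\to H_*(M^{\rm gp})$ is an isomorphism.*

A homology equivalence between loop spaces is an equivalence. So a map of homotopy commutative monoids that induces an isomorphism on these localized rings is an equivalence after group completion.

### The surface category

The objects of $\mathcal S$ are the integers $n\ge0$, thought of as $n$ parametrized circles. The groupoid $\mathcal S(n,m)$ consists of compact oriented cobordisms in which every component has exactly one outgoing circle. Its morphisms are isotopy classes of diffeomorphisms relative to the boundary. Composition is gluing, and the symmetric monoidal structure is disjoint union. In particular $\mathcal S(0,1)=\mathcal M$.

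Let $P_k\colon k\to1$ be the unit disc in $\mathbb C$ with $k$ round holes centred on the real axis, numbered from left to right. Write $D=P_0$ and $P=P_2$. These surfaces are closed under gluing, and the space of choices of the $k$ holes is contractible. They therefore make the object $1$ an associative algebra in $\mathcal S$, with product $P$ and unit $D$. Its coherence isomorphisms slide and rescale the holes along the real axis, and can be represented by diffeomorphisms preserving the lower half of the surface. The product is homotopy commutative, because $P$ is isomorphic to $P$ with its inputs exchanged.

We base each circle at its lowest point. The monoidal structure of $f$ is the usual isomorphism $\pi_1S*\pi_1S'\cong\pi_1(S\cdot S')$, defined by paths in the lower half of $P$.

Fix a surface $t\colon0\to1$ of genus one, and let $T=P\circ(\mathrm{id}\sqcup t)\colon1\to1$. For a functor $Z$ from $\mathcal S$ to spaces, put

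$$\operatorname{Tel}Z=\operatorname{colim}\big(Z(1)\xrightarrow{T}Z(1)\xrightarrow{T}\cdots\big).$$

Let $\operatorname{Path}(n,m)$ be the space of paths from $n$ to $m$ in $B\mathcal S$.

**Tillmann's theorem** [T97, Theorem 3.1 and its proof]. *For each $n$, the map sending a morphism to its path induces a homology equivalence*

$$\operatorname{Tel}\mathcal S(n,-)\longrightarrow\operatorname{Tel}\operatorname{Path}(n,-)\simeq\operatorname{Path}(n,1).\tag{1}$$

We recall why this holds. The source is $\mathbb Z\times B\Gamma_{\infty,n+1}$. As a functor of $n$ it is a telescope of representable functors, so its colimit over $\mathcal S^{\rm op}$ is contractible. By Harer stability [Har], it takes every morphism to a homology equivalence. The values of such a functor are homology equivalent to the fibres of its colimit over $B\mathcal S$ [T97, Theorem 3.2], and here those fibres are the path spaces.

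For $n=0$, the map (1) gives the equivalence $\mathbb Z\times B\Gamma_\infty^+\simeq\Omega B\mathcal S$ that defines Tillmann's infinite loop structure.

The strict model of $\mathcal S$ in [W05] has formal identity morphisms as well as cylinders. Thickening these to cylinders gives a symmetric monoidal functor to our $\mathcal S$, which is an equivalence on $\mathcal S(0,1)$. Tillmann's theorem holds in both models, so they define the same infinite loop structure.

## 3. Graphs with marked loops

Let $C_n$ be the disjoint union of $n$ circles and a basepoint $*$. Define a groupoid $\mathcal G(n)$ as follows.

- An object is a space $X$ with a closed cofibration $C_n\hookrightarrow X$, such that $X$ is homotopy equivalent to a finite graph and every component of $X$ meets $C_n$.
- A morphism is a homotopy class, relative to $C_n$, of homotopy equivalences that are the identity on $C_n$.

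The space $X$ may be disconnected, and the circles may represent any homotopy classes in it. The morphisms are homotopy equivalences relative to $C_n$ [Hat, Proposition 0.19]. Hence they are invertible, and gluing along any part of $C_n$ is functorial.

A cobordism $W\in\mathcal S(n,m)$ defines a functor

$$\mathcal G(n)\to\mathcal G(m),\qquad X\mapsto X\cup W,$$

by gluing along the $n$ circles. Indeed, every component of $W$ has an outgoing circle. So, up to homotopy, $W$ is obtained from its incoming boundary by attaching finitely many cells of dimension at most one. Thus $X\cup W$ is equivalent to a finite graph, and each of its components meets $C_m$. Isotopy classes of diffeomorphisms of $W$ give natural isomorphisms of these functors.

The wedge at $*$ gives functors $\mathcal G(n)\times\mathcal G(n')\to\mathcal G(n+n')$. There are canonical identifications

$$(X\cup W)\cup W'\cong X\cup(W\cup W'),\qquad (X\cup W)\vee(X'\cup W')\cong(X\vee X')\cup(W\sqcup W').$$

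Together with the collapse of cylinders and the usual constraints for $\vee$, these make $\mathcal G$ a lax symmetric monoidal functor on $\mathcal S$. The coherence diagrams commute because, up to adjusting collars, all these maps are the identity on the pieces being glued. There are no higher coherences to check, since the values are groupoids.

We have $\mathcal G(0)=\mathcal F$, with its symmetric monoidal structure given by the wedge. Adding a disjoint basepoint defines a symmetric monoidal transformation

$$s\colon\mathcal S(0,-)\to\mathcal G,\qquad W\mapsto W_+ .$$

Since $1$ is a homotopy commutative algebra in $\mathcal S$, the groupoid $\mathcal G(1)$ is a homotopy commutative monoid. Its product is $X\cdot X'=(X\vee X')\cup P$. It receives monoid maps

$$s\colon\mathcal M\to\mathcal G(1)\qquad\text{and}\qquad\iota=\mathcal G(D)\colon\mathcal F\to\mathcal G(1),\quad\iota X=X\sqcup D .$$

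Let $L\subset S^1$ be the closed lower semicircle. Collapsing $L_+=L\sqcup\{*\}$ to a single point defines a functor

$$r\colon\mathcal G(1)\to\mathcal F,\qquad rX=X/L_+ .$$

Up to homotopy, $rX$ is $X$ with an edge attached from $*$ to the marked circle. In particular it is connected.

**Lemma 1.** *The functor $r$ is monoidal, and $r\iota\cong\mathrm{id}$ and $rs\cong f$ as monoidal functors.*

*Proof.* Let $P_k^-$ be the closed lower half of $P_k$. It is contractible and meets each boundary circle in $L$. For $X_1,\dots,X_k\in\mathcal G(1)$, put $V=(X_1\vee\dots\vee X_k)\cup P_k$. There are natural maps

$$rX_1\vee\dots\vee rX_k\longrightarrow V/(P_k^-)_+\longleftarrow rV.\tag{2}$$

The right map is an equivalence because $L\hookrightarrow P_k^-$ is one. The upper half of $P_k$ is a disc. Pushing it in from the outer semicircle deformation retracts $P_k$ onto the union of $P_k^-$ and the incoming circles. So the left map is the inclusion of a deformation retract.

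The cases $k=2$ and $k=0$ of (2) define the monoidal structure on $r$. Lower halves glue to lower halves, and the coherence isomorphisms preserve them. Hence both composites in the associativity axiom are the isomorphism (2) for $k=3$. The unit axioms reduce in the same way to $k=1$.

Finally, $r\iota X=X\vee(D/L)\simeq X$, and $rsS=S/L\simeq S$. In the first case (2) becomes the identity of the wedge. In the second it becomes the isomorphism of fundamental groups given by paths in $P_k^-$, which is the monoidal structure of $f$. ∎

Let $\tau\in\mathcal G(1)$ be the *lasso*: the marked circle, together with an edge joining its lowest point to $*$.

**Lemma 2.** *There is an isomorphism $X\cdot\tau\cong rX\vee\tau$ in $\mathcal G(1)$, natural in $X\in\mathcal G(1)$.*

*Proof.* Let $Q$ be $P$ with $\tau$ glued to its second input. Regard $Q$ as an object of $\mathcal G(2)$, whose marked circles are the first input and the output of $P$. Then

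$$X\cdot\tau=X\cup_{C_1}Q,$$

glued along the first marked circle and the basepoint.

The union of $P_2^-$ and the edge of $\tau$ is contractible. Join the three boundary circles of $P$ to $*$ inside this union, and orient them clockwise. The two inputs give a basis $w,a$ of the free group $\pi_1Q$, and the output gives $wa$.

These paths also define a map $\tau\vee\tau\to Q$ that is the identity on $C_2$. It takes the two generators of the fundamental group to $w$ and $wa$, which again form a basis. Both spaces are equivalent to connected graphs, so this map is an isomorphism in $\mathcal G(2)$. Gluing it to $X$ gives a natural isomorphism

$$X\cdot\tau\ \cong\ (X\cup_{C_1}\tau)\vee\tau .$$

The space $X\cup_{C_1}\tau$ is $X$ with an edge attached from $*$ to $L$. Collapsing the tree formed by this edge and $L$ is a natural equivalence onto $rX$. ∎

**Proposition 3.** *The maps $\iota^{\rm gp}$ and $r^{\rm gp}$ are inverse equivalences between $\mathcal F^{\rm gp}$ and $\mathcal G(1)^{\rm gp}$.*

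*Proof.* Since $r\iota\cong\mathrm{id}$, it suffices to show that the monoid map $e=\iota r$ becomes an equivalence on group completion. By Lemmas 1 and 2, there are natural isomorphisms

$$eX\cdot\tau\ \cong\ r\iota rX\vee\tau\ \cong\ rX\vee\tau\ \cong\ X\cdot\tau .$$

Hence $e_*(x)[\tau]=x[\tau]$ for every $x\in H_*(\mathcal G(1))$. The class $[\tau]$ is invertible in $H_*(\mathcal G(1))[\pi_0^{-1}]$. So the endomorphism of this ring induced by $e$ fixes the image of $H_*(\mathcal G(1))$, and is therefore the identity. Now apply the group completion theorem. ∎

## 4. A formal consequence of Tillmann's theorem

For any functor $Z$ from $\mathcal S$ to spaces, define

$$\widehat Z(n)=\text{the fibre over }n\text{ of }\ \operatorname{colim}_{\mathcal S}Z\to B\mathcal S .$$

The functor $\widehat Z$ takes all morphisms to equivalences, and there is a natural transformation $\eta\colon Z\to\widehat Z$. For example, the colimit of $Z=\mathcal S(n,-)$ is contractible. In that case $\widehat Z=\operatorname{Path}(n,-)$, and $\eta$ sends a morphism to its path.

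If $Z$ is lax symmetric monoidal, then so are $\widehat Z$ and $\eta$, naturally in $Z$. To see this, recall that the Grothendieck construction identifies lax symmetric monoidal functors $Z$ with symmetric monoidal functors $\mathcal E\to\mathcal S$ that are left fibrations ([Hi, Proposition A.2.1]; see also [R, §2]). Here $B\mathcal E\simeq\operatorname{colim}Z$, and $\eta$ corresponds to the functor

$$\mathcal E\longrightarrow\mathcal S\times_{B\mathcal S}B\mathcal E$$

over $\mathcal S$. This functor is symmetric monoidal because $B$ preserves finite products.

For such $Z$, evaluation at the unit object $0$ gives a map of $E_\infty$-monoids

$$\eta_0\colon Z(0)\to\widehat Z(0).$$

Evaluation at the algebra map $D\colon0\to1$ gives a commutative square of homotopy commutative monoids

$$\begin{array}{ccc}
Z(0)&\xrightarrow{\ \eta_0\ }&\widehat Z(0)\\
{\scriptstyle Z(D)}\big\downarrow\quad&&\ \big\downarrow{\scriptstyle\simeq}\\
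Z(1)&\xrightarrow{\ \eta_1\ }&\widehat Z(1).
\end{array}$$

Inverting the right-hand map, we obtain a monoid map, natural in $Z$,

$$j_Z\colon Z(1)\to\widehat Z(0)\qquad\text{with}\qquad j_Z\circ Z(D)\simeq\eta_0 .\tag{3}$$

**Proposition 4.** *For every lax symmetric monoidal functor $Z$ from $\mathcal S$ to spaces, $j_Z^{\rm gp}$ is an equivalence.*

*Proof.* We first show that

$$\operatorname{Tel}Z\longrightarrow\operatorname{Tel}\widehat Z\simeq\widehat Z(1)\tag{4}$$

is a homology equivalence for every functor $Z$, monoidal or not. For $Z=\mathcal S(n,-)$, this is Tillmann's theorem. Both sides of (4) preserve colimits in $Z$, because colimits commute with each other and with taking fibres over the fixed base $B\mathcal S$. Every $Z$ is a colimit of functors $\mathcal S(n,-)$, and a colimit of homology equivalences is a homology equivalence. This proves the claim.

Now let $Z$ be lax symmetric monoidal. The surface $t$ determines an element of $Z(1)$, and $T$ acts as right multiplication by this element. So (4) says that $\eta_1$ induces an isomorphism of rings

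$$H_*(Z(1))[t^{-1}]\ \cong\ H_*(\widehat Z(1)).$$

In degree zero this gives $\pi_0Z(1)[t^{-1}]\cong\pi_0\widehat Z(1)$. Hence $\eta_1$ induces an isomorphism on homology after inverting $\pi_0$ on both sides. By the group completion theorem $\eta_1^{\rm gp}$ is an equivalence, and so is $j_Z^{\rm gp}$. ∎

Consider the case $Z=\mathcal S(0,-)$. Then $\widehat Z(0)$ is the fibre of the $E_\infty$-map $*\to B\mathcal S$. That is, it is $\Omega B\mathcal S$ with the infinite loop structure given by disjoint union. Write $j\colon\mathcal M\to\Omega B\mathcal S$ for the map (3).

The standard map $\mathbb Z\times B\Gamma_\infty\to\mathcal M^{\rm gp}$ is obtained from $\mathcal M\to\mathcal M^{\rm gp}$ by taking telescopes under right multiplication by $t$. Since $\eta_1$ is a monoid map, the composite of this standard map with $\eta_1^{\rm gp}$ is (1) for $n=0$. Thus

$$j^{\rm gp}\colon\mathcal M^{\rm gp}\xrightarrow{\ \simeq\ }\Omega B\mathcal S$$

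is the equivalence that defines Tillmann's infinite loop structure.

## 5. Proof of the theorem

Put $Y=\widehat{\mathcal G}(0)^{\rm gp}$. The transformations $s$ and $\eta$ give maps of $E_\infty$-monoids

$$\Omega B\mathcal S\xrightarrow{\ \hat s\ }\widehat{\mathcal G}(0)\xleftarrow{\ \eta_0\ }\mathcal G(0)=\mathcal F .$$

Therefore

$$\alpha=\hat s^{\rm gp}\circ j^{\rm gp}\qquad\text{and}\qquad\beta=\eta_0^{\rm gp}$$

are infinite loop maps, for Tillmann's structure and the wedge structure respectively.

By (3), $\beta\simeq j_{\mathcal G}^{\rm gp}\circ\iota^{\rm gp}$. This is an equivalence by Propositions 3 and 4. Finally, we have homotopies of loop maps

$$\alpha\ \simeq\ j_{\mathcal G}^{\rm gp}\,s^{\rm gp}\ \simeq\ j_{\mathcal G}^{\rm gp}\,\iota^{\rm gp}\,r^{\rm gp}\,s^{\rm gp}\ \simeq\ \beta\circ f^{\rm gp}.$$

The first is the naturality of $j_Z$ in $Z$. The second is Proposition 3. The third follows from (3) and Lemma 1. ∎
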